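\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Koro}[Theo]{Corollary}

\newcommand{\add}{{\rm add}}
\newcommand{\dm}{{\rm dom.dim}}
\newcommand{\rdm}[1]{#1\mbox{\rm -dom.dim}}
\newcommand{\pd}{{\rm proj.dim}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\rad}{{\rm rad}}
\newcommand{\StHom}{\underline{\rm Hom}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\opp}{^{\rm op}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lraf}[1]{\stackrel{#1}{\lra}}

\begin{document}
\sloppy

{\Large\bf
\begin{center}
Tilting bimodules and dominant dimensions:\\
short proofs of two theorems of Chen and Xi
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
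\end{center}}

\renewcommand{\thefootnote}{\alph{footnote}}
\setcounter{footnote}{-1}
\footnote{2020 Mathematics Subject Classification: 16G10, 16E10; 16E35, 16S50.}
\setcounter{footnote}{-1}
\footnote{Keywords: Derived equivalence; Dominant dimension; Projective-injective
module; Tilting bimodule.}

\begin{abstract}
Chen and Xi constructed derived equivalences, starting from self-injective algebras,
which lower the dominant dimension to one. They also bounded the change of the
dominant dimension under a tilting module. We give short and self-contained proofs of
both theorems. For the first, the two algebras and a tilting bimodule between them are
blocks of one matrix algebra, and a single diagram verifies the equivalence. For the
second, we place the dominant dimension of the endomorphism algebra and a relative
dominant dimension of the given algebra in a common interval, whose length is the
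projective dimension of the tilting module. In particular, the bound of Chen and Xi
needs no further hypothesis when both dominant dimensions exceed this projective
dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

Derived equivalent algebras share many homological properties (see
\cite{Happel, Rickard}), but their dominant dimensions may differ. The size of the
difference is of interest because of its connection with the Nakayama conjecture.
Indeed, Enomoto and Marczinzik \cite{EM} have shown that, over a fixed field, this
conjecture is equivalent to the derived invariance of the finiteness of dominant
dimension. A counterexample to the conjecture has been announced in \cite{OAI}. Neither
of these works is used below.

The paper \cite{CX} of H.~X. Chen and C.~C. Xi has two main results in this direction.
The first, \cite[Theorem 3.6]{CX}, attaches two derived equivalent matrix algebras to a
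syzygy sequence over a self-injective algebra, and gives conditions for them to have
dominant dimension $1$. The second, \cite[Theorem 4.7]{CX}, compares the dominant
dimensions of an algebra $A$ and of the endomorphism algebra $B$ of a tilting
$A$-module $T$ of projective dimension $n$. Fang, Hu and Koenig \cite{FHK} obtained a
related bound for arbitrary derived equivalences. Their setting is that of
$\nu$-dominant dimension, which may be zero when the dominant dimension is not. The
purpose of this note is to prove both theorems of Chen and Xi, in full generality, by
shorter arguments. Apart from elementary homological algebra, we quote only the fact
that a tilting module gives a derived equivalence.

The first theorem is Theorem \ref{first} below. In \cite{CX}, its derived equivalence
is deduced from a proposition on relatively exact sequences, whose proof uses the
theorem of Hu and Xi \cite{HX} on $\mathcal D$-split sequences and then passes to the
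dual situation. The equivalence also follows from the earlier work of Y.~P. Chen
\cite{Chen}. Each of \cite{HX, Chen, CX} determines an endomorphism ring by lifting
morphisms to a two-term complex and analysing homotopies. We keep the tilting module
of \cite{HX, CX} and the $3\times 3$ matrix ring of \cite{Chen}, and observe that the
former is an off-diagonal block of the latter. It is therefore a bimodule from the
outset. One exact sequence resolves a column of this block and another resolves a row,
and comparing them gives the vanishing of $\Ext^1$ and the endomorphism ring at once.
The two assertions on dominant dimensions both follow from one non-split extension.
This also removes a hypothesis of \cite{CX} and gives the converse assertions.

The second theorem is Theorem \ref{second} below. Let $E$ be the heart of $T$ in the
sense of \cite{CX}, and let $\delta$ be the dominant dimension of $T$ with respect to
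$\nu_A(E)$. We show that
$$\delta\le \rdm{\nu_A(E)}(A)\le\delta+n\qquad\mbox{and}\qquad
\delta\le\dm(B)\le\delta+n,$$
and both parts of the theorem can be read off from these inequalities. The two middle
inequalities are already in \cite{CX} (see Corollary 4.12 and the proof of Lemma 4.6
there), and the first is routine. The last one appears in \cite[Lemma 4.13]{CX} under
a restriction on the projective resolution of $T$. We prove it in general by the
vanishing of a Tor-group. In this way we need neither the spliced injective
resolutions of \cite[Lemma 3.1]{CX}, nor the heart of $T_B$, nor the left-right
symmetry of dominant dimension. We also obtain, in Corollary \ref{large}, an
unconditional bound for large dominant dimensions.

The note is arranged in the following way. Section \ref{sect2} contains the notation
and a standard criterion for relative dominant dimensions. The two theorems are proved
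in Sections \ref{sect3} and \ref{sect4}, which are independent of each other. Section
\ref{sect5} gives a small example over an arbitrary field.

\section{Relative dominant dimensions and extension groups}\label{sect2}

In this section, we set up our conventions, which agree with those of \cite{CX}, and
prove the criterion used in both theorems.

Algebras are finite-dimensional over a field $k$. Modules are finitely generated, and
they are left modules unless stated otherwise. The composite of $f:X\to Y$ and
$g:Y\to Z$ is written $fg$, so that an $A$-module $X$ is an
$A$-$\End_A(X)$-bimodule. The category $\add(X)$ consists of the direct summands of
finite direct sums of copies of $X$. We write $\PP(X,Y)$ for the space of maps
$X\to Y$ factoring through a projective module, and put
$\StHom_A(X,Y):=\Hom_A(X,Y)/\PP(X,Y)$. Let $D:=\Hom_k(-,k)$ and
$\nu_A:=D\Hom_A(-,A)$. For a projective module $U$, the module $\nu_A(U)$ is injective
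and $\Hom_A(-,\nu_A(U))\simeq D\Hom_A(U,-)$.

An $A$-module $T$ is called \emph{$n$-tilting} if $\pd({}_AT)\le n$, if
$\Ext^i_A(T,T)=0$ for all $i>0$, and if there is an exact sequence
\begin{equation}\label{cores}
0\lra {}_AA\lra T^0\lra T^1\lra\cdots\lra T^n\lra 0
\quad\mbox{with all } T^j\in\add(T).
\end{equation}
In this case $A$ and $\End_A(T)$ are derived equivalent (see
\cite{Happel, CPS, Rickard}).

Let $I$ be an injective $A$-module, and let $0\to M\to I^0\to I^1\to\cdots$ be a
minimal injective resolution of an $A$-module $M$. We put
$$\rdm{I}(M):=\inf\{i\ge0\mid I^i\notin\add(I)\},\qquad \inf\emptyset:=\infty.$$
The \emph{dominant dimension} of $A$ is $\dm(A):=\rdm{\omega}({}_AA)$, where
$\add(\omega)$ is the category of projective-injective $A$-modules.

The next lemma is well known (compare \cite[Proposition 2.6]{APT}).

\begin{Lem}\label{criterion}
For an integer $d\ge1$, the following are equivalent:

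$(1)$ $\rdm{I}(M)\ge d$.

$(2)$ There is an exact sequence $0\to M\to J^0\to\cdots\to J^{d-1}$ with all
$J^i\in\add(I)$.

$(3)$ $\Ext^i_A(Z,M)=0$ whenever $0\le i<d$ and $Z$ is a module with $\Hom_A(Z,I)=0$.
\end{Lem}

{\it Proof.} Clearly, $(1)$ implies $(2)$. To get $(3)$ from $(2)$, extend the sequence
to an injective resolution and apply $\Hom_A(Z,-)$. If $(1)$ fails, then for some
$i<d$ the term $I^i$ of the minimal resolution has a simple submodule $S$ whose
injective envelope is not in $\add(I)$. Then $\Hom_A(S,I)=0$, while minimality gives
$\Ext_A^i(S,M)\simeq\Hom_A(S,I^i)\ne0$. So $(3)$ fails. $\square$

\section{Matrix subalgebras and derived equivalences}\label{sect3}

In this section, $A$ is a self-injective algebra.

\subsection{Subalgebras of dominant dimension one}

The following lemma is a case of the classical relation between dominant dimension
two and the double centraliser property (see \cite{Muller, Tachikawa}). We give a
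direct proof. The quotient module used in it also occurs in the proof of
\cite[Theorem 3.6]{CX}.

\begin{Lem}\label{one}
Let $W$ be an $A$-module having ${}_AA$ as a direct summand, and let $\Gamma$ be a
subalgebra of $\Delta:=\End_A(W)$ which contains $\PP(W,W)$. Then $\dm(\Gamma)=1$ if
$\Gamma\ne\Delta$, and $\dm(\Gamma)\ge2$ if $\Gamma=\Delta$.
\end{Lem}

{\it Proof.} Let $e\in\Delta$ be the projection onto $A$. Since $e\Delta$ and
$\Delta e$ lie in $\PP(W,W)$, we have
$$e\Gamma=e\Delta\simeq W\quad\mbox{and}\quad\Gamma e=\Delta e\simeq\Hom_A(W,A).$$
Thus the $\Gamma$-module $I:=\Hom_A(W,D(A))\simeq D(W)\simeq D(e\Gamma)$ is injective.
It is also projective, because $D(A)\in\add({}_AA)$. Applying $\Hom_A(W,-)$ to an
injective copresentation of $W$, we get an exact sequence of $\Gamma$-modules
$$0\lra\Delta\lra J^0\lra J^1\quad\mbox{with } J^0,J^1\in\add(I).$$
Hence $\dm(\Gamma)\ge1$, and $\dm(\Gamma)\ge2$ if $\Gamma=\Delta$. Moreover, every
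projective-injective $\Gamma$-module embeds into a direct sum of copies of
$\Gamma\subseteq J^0$, and so lies in $\add(I)$. Therefore
$\dm(\Gamma)=\rdm{I}(\Gamma)$.

Suppose that $Z:=\Delta/\Gamma\ne0$. We have $\Hom_\Gamma(Z,I)\simeq D(eZ)=0$. As
$\Delta$ embeds into $J^0$, it follows that $\Hom_\Gamma(Z,\Delta)=0$. So the sequence
$0\to\Gamma\to\Delta\to Z\to0$ does not split, and $\Ext^1_\Gamma(Z,\Gamma)\neq0$. By
Lemma \ref{criterion}, $\dm(\Gamma)<2$. $\square$

\subsection{A tilting bimodule as a matrix block}

We now prove \cite[Theorem 3.6]{CX}. There, $N$ is required to have no non-zero
projective summands, and only the ``if'' parts of $(2)$ and $(3)$ are stated.

\begin{Theo}\label{first}
Let $0\to X\lraf{f}P\lraf{g}Y\to0$ be an exact sequence of modules over a
self-injective algebra $A$, where $P$ is projective. For an arbitrary $A$-module $N$,
put
{\small
$$\Lambda:=\begin{pmatrix}
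\End_A(A)&\Hom_A(A,N)&\Hom_A(A,X)\\
\Hom_A(N,A)&\End_A(N)&\Hom_A(N,X)\\
\Hom_A(X,A)&\PP(X,N)&\End_A(X)\end{pmatrix},$$
$$\Gamma:=\begin{pmatrix}
\End_A(A)&\Hom_A(A,N)&\Hom_A(A,Y)\\
\Hom_A(N,A)&\End_A(N)&\PP(N,Y)\\
\Hom_A(Y,A)&\Hom_A(Y,N)&\End_A(Y)\end{pmatrix}.$$}

$(1)$ There is a $1$-tilting $\Lambda$-module with endomorphism algebra $\Gamma$. In
particular, $\Lambda$ and $\Gamma$ are derived equivalent.

$(2)$ $\dm(\Gamma)=1$ if and only if $\StHom_A(N,Y)\ne0$.

$(3)$ $\dm(\Lambda)=1$ if and only if $\StHom_A(X,N)\ne0$.
\end{Theo}

{\it Proof.} Put $M:=A\oplus N$, $V:=X\oplus M$ and $W:=M\oplus Y$. The algebra
$\Gamma$ contains $\PP(W,W)$, and $\End_A(W)/\Gamma\simeq\StHom_A(N,Y)$. The algebra
$\Lambda$ contains $\PP(V,V)$, and $\End_A(V)/\Lambda\simeq\StHom_A(X,N)$. So $(2)$ and
$(3)$ follow from Lemma \ref{one}.

To prove $(1)$, consider the endomorphisms of $X\oplus M\oplus Y$ which are lower
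triangular in the stable category. They form the algebra
$$\Sigma:=\begin{pmatrix}
\End_A(X)&\PP(X,M)&\PP(X,Y)\\
\Hom_A(M,X)&\End_A(M)&\PP(M,Y)\\
\Hom_A(Y,X)&\Hom_A(Y,M)&\End_A(Y)\end{pmatrix}.$$
Let $x,m,y$ be its three diagonal idempotents. Every map from or to $A$ factors
through a projective module, so the upper left $2\times2$ block of $\Sigma$ is
$\Lambda$, and the lower right one is $\Gamma$. Hence the upper right block
$$T:=(x+m)\Sigma(m+y)$$
is a $\Lambda$-$\Gamma$-bimodule. The columns and rows of these blocks satisfy
$$\begin{array}{lll}
Tm=\Lambda m,\quad & Ty=\PP(V,Y),\quad & \Lambda x=\Hom_A(V,X),\\[2pt]
mT=m\Gamma, & xT=\PP(X,W), & y\Gamma=\Hom_A(Y,W).
\end{array}$$

A map from a projective module to $Y$ lifts along $g$. A map from $X$ to a projective
module extends along $f$, since $A$ is self-injective. So there are exact sequences
\begin{align}
&0\lra\Lambda x\lraf{\cdot f}\Hom_A(V,P)\lraf{\cdot g}Ty\lra0,\label{col}\\
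&0\lra y\Gamma\lraf{g\cdot}\Hom_A(P,W)\lraf{f\cdot}xT\lra0.\label{row}
\end{align}
Let $e\in m\Sigma m$ be the idempotent of the summand $A$ of $M$. Then
$\Hom_A(V,A)=\Lambda e$ and $\Hom_A(A,W)=eT$. As $P\in\add({}_AA)$, the
$\Lambda$-module $\Hom_A(V,P)$ belongs to $\add(\Lambda m)$. Since
$\Lambda=\Lambda x\oplus\Lambda m$ and $T=\Lambda m\oplus Ty$, the sequence
(\ref{col}) shows that $\pd({}_\Lambda T)\le1$, and that there is an exact sequence
$0\to\Lambda\to T^0\to T^1\to0$ with $T^0,T^1\in\add(T)$.

Now we apply $\Hom_\Lambda(-,T)$ to (\ref{col}) and compare the result with
(\ref{row}):
{\small
$$\begin{array}{ccccccccc}
0&\to&y\Gamma&\to&\Hom_A(P,W)&\to&xT&\to&0\\[2pt]
&&\big\downarrow&&\big\downarrow&&\big\downarrow&&\\[2pt]
0&\to&\Hom_\Lambda(Ty,T)&\to&\Hom_\Lambda(\Hom_A(V,P),T)&\to&
\Hom_\Lambda(\Lambda x,T)&\to&\Ext^1_\Lambda(Ty,T)\to0.
\end{array}$$}%
Each vertical map sends $h$ to the right multiplication $u\mapsto uh$. In the middle
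column, $uh$ does lie in $T$, because it factors through $P$. The rows are exact, and
the squares commute by associativity. The right vertical map is the canonical
isomorphism $xT\simeq\Hom_\Lambda(\Lambda x,T)$. The middle one is additive in $P$, and
for $P=A$ it is the canonical isomorphism $eT\simeq\Hom_\Lambda(\Lambda e,T)$. So it is
bijective too. Consequently,
$$\Ext^1_\Lambda(Ty,T)=0\quad\mbox{and}\quad y\Gamma\simeq\Hom_\Lambda(Ty,T).$$
The first assertion completes the proof that $T$ is $1$-tilting. The second, together
with $m\Gamma=mT\simeq\Hom_\Lambda(\Lambda m,T)=\Hom_\Lambda(Tm,T)$, says that the
algebra homomorphism $\Gamma\to\End_\Lambda(T)$ given by the right action is
bijective. $\square$

\section{Tilting modules and bounds for dominant dimensions}\label{sect4}

In this section, $A$ is any algebra, $T$ is an $n$-tilting $A$-module and
$B:=\End_A(T)$. Let $\omega$ be a basic module such that $\add(\omega)$ is the
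category of projective-injective $A$-modules. The \emph{heart} of $T$, introduced in
\cite[Definition 4.1]{CX}, is the basic module $E$ with
$$\add(E)=\{U\in\add({}_AA)\cap\add({}_AT)\mid\nu_A(U)\in\add({}_AT)\}.$$

\subsection{Hearts and projective-injective modules}

We begin with a standard fact (see \cite{Miyashita}), whose proof is included for
completeness.

\begin{Lem}\label{right}
We have $\pd(T_B)\le n$, and the left action identifies $A$ with $\Hom_{B\opp}(T,T)$.
\end{Lem}

{\it Proof.} Since $\Ext_A^i(T,T)=0$ for $i>0$, the functor $\Hom_A(-,T)$ takes
(\ref{cores}) to an exact sequence. This is a projective resolution of $T_B$ of length
$n$. The evaluation map $U\to\Hom_{B\opp}(\Hom_A(U,T),T)$ is bijective for
$U\in\add({}_AT)$, in particular for $T^0$ and $T^1$. By left exactness, it is
bijective for $U=A$. $\square$

\medskip
The next lemma is a form of the first duality in \cite[Lemma 4.3]{CX}.

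\begin{Lem}\label{heart}
$(1)$ The $B$-module $\Hom_A(T,\nu_A(E))$ is projective-injective.

$(2)$ If $J$ is a projective-injective $B$-module, then
$T\otimes_BJ\in\add(\nu_A(E))$.
\end{Lem}

{\it Proof.} $(1)$ This module is projective since $\nu_A(E)\in\add(T)$. It is
isomorphic to $D\Hom_A(E,T)$, which is injective since $E\in\add(T)$.

$(2)$ As $T_B$ is faithful, the projective right $B$-module $Q:=D(J)$ embeds into a
direct sum of copies of $T_B$. As $Q$ is injective, we get
$Q\in\add(T_B)\cap\add(B_B)$. By Lemma \ref{right}, the functor $\Hom_{B\opp}(-,T)$
sends $T_B$ to ${}_AA$, and it sends $B_B$ to ${}_AT$. Hence
$$U:=\Hom_{B\opp}(Q,T)\in\add({}_AA)\cap\add({}_AT).$$
The same functor induces a map $\Hom_{B\opp}(T,Q)\to\Hom_A(U,A)$ of right
$A$-modules. This map is bijective for $Q=T$, and so for every $Q\in\add(T_B)$. Thus
$$\nu_A(U)\simeq D\Hom_{B\opp}(T,D(J))\simeq T\otimes_BJ.$$
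The last module is in $\add({}_AT)$ because $J$ is projective. Therefore
$U\in\add(E)$, and $(2)$ follows. $\square$

\subsection{Comparison of the two dominant dimensions}

We compare each of the two algebras with the module $T$.

\begin{Prop}\label{interval}
$(1)$ For every injective $A$-module $I$,
$$\rdm{I}(T)\le\rdm{I}(A)\le\rdm{I}(T)+n.$$

$(2)$ If $\delta:=\rdm{\nu_A(E)}({}_AT)$, then $\delta\le\dm(B)\le\delta+n$.
\end{Prop}

{\it Proof.} $(1)$ We use Lemma \ref{criterion}(3). Fix a module $Z$ and an integer
$d\ge1$. Suppose that $\Ext^i_A(Z,T)=0$ for all $i<d$. This property passes to
$\add(T)$ and to the kernel of any epimorphism between two modules having it. By
(\ref{cores}), it passes to $A$. This gives the first inequality.

Suppose instead that $\Ext^i_A(Z,A)=0$ for all $i<d$. If $i+n<d$, then a projective
resolution of $T$ yields injections
$$\Ext^i_A(Z,T)\hookrightarrow\Ext_A^{i+1}(Z,\Omega_A(T))\hookrightarrow\cdots
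\hookrightarrow\Ext_A^{i+n}(Z,\Omega_A^n(T)).$$
The last group is zero, since the $n$-th syzygy $\Omega_A^n(T)$ is projective. This
gives the second inequality.

$(2)$ Apply $\Hom_A(T,-)$ to a minimal injective resolution of ${}_AT$. Since
$\Ext^i_A(T,T)=0$ for $i>0$, we obtain an exact coresolution of ${}_BB$. Its first
$\delta$ terms are projective-injective by Lemma \ref{heart}(1). So $\dm(B)\ge\delta$
by Lemma \ref{criterion}.

For the other inequality, let $t$ be any integer with $n<t\le\dm(B)$. We have to show
that $\delta\ge t-n$. There is an exact sequence
$$0\lra{}_BB\lra J^0\lra\cdots\lra J^{t-1}\lra C\lra0$$
with all $J^i$ projective-injective. We read it as a projective resolution of $C$, in
which $J^{t-n-1}$ has degree $n$. By Lemma \ref{right}, $\Tor^B_j(T,C)=0$ for $j>n$.
Hence the sequence
$$0\lra T\lra T\otimes_BJ^0\lra\cdots\lra T\otimes_BJ^{t-n-1}$$
is exact. Its terms after $T$ lie in $\add(\nu_A(E))$ by Lemma \ref{heart}(2). So
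$\delta\ge t-n$ by Lemma \ref{criterion}. $\square$

\medskip
Taking $n=\pd({}_AT)$ in the following theorem, we obtain \cite[Theorem 4.7]{CX}.
Infinite dominant dimensions are allowed.

\begin{Theo}\label{second}
$(1)$ The inequality $\dm(A)\le\dm(B)+n$ holds whenever $\omega\in\add(\nu_A(E))$.

$(2)$ The inequality $\dm(B)\le\dm(A)+n$ holds whenever $\nu_A(E)\in\add(\omega)$.
\end{Theo}

{\it Proof.} Enlarging $\add(I)$ cannot decrease $\rdm{I}(A)$. So Proposition
\ref{interval}, with $I=\nu_A(E)$, gives
$$\dm(A)\le\rdm{\nu_A(E)}(A)\le\delta+n\le\dm(B)+n$$
in case $(1)$, and
$$\dm(B)\le\delta+n\le\rdm{\nu_A(E)}(A)+n\le\dm(A)+n$$
in case $(2)$. $\square$

\medskip
The hypotheses of Theorem \ref{second} hold automatically for large dominant
dimensions. Special cases of part $(1)$ below are \cite[Corollary 4.14(2) and
Proposition 4.17(1)]{CX}, and part $(2)$ is implicit in the proof of
\cite[Corollary 4.5(2)]{CX}.

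\begin{Koro}\label{large}
$(1)$ If $\dm(B)>n$, then $\omega\in\add(\nu_A(E))$.

$(2)$ If $\dm(A)>n$, then $\nu_A(E)\in\add(\omega)$.

$(3)$ If both dominant dimensions exceed $n$, then either both are infinite, or both
are finite and $|\dm(A)-\dm(B)|\le n$.

$(4)$ Suppose that $\dm(A)=\infty$. Then $\dm(B)=\infty$ if
$\omega\in\add(\nu_A(E))$, and $\dm(B)\le n$ otherwise.
\end{Koro}

{\it Proof.} The injective modules $\nu_A(E)$ and $\omega$ both lie in $\add(T)$: the
former by definition, and the latter because $A$ embeds into $T^0$. By Proposition
\ref{interval}, $T$ embeds into a module in $\add(\nu_A(E))$ if $\dm(B)>n$, and into a
module in $\add(\omega)$ if $\dm(A)>n$. Since an injective submodule is a direct
summand, this proves $(1)$ and $(2)$. Now $(3)$ and $(4)$ follow from Theorem
\ref{second}. $\square$

\section{A small example with a symmetric algebra}\label{sect5}

An algebra $\End_A(A\oplus M)$ with $A$ symmetric is called \emph{generalized
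symmetric}. By Lemma \ref{one}, its dominant dimension is at least $2$. Answering a
question of Fang, Chen and Xi showed in \cite[Corollary 5.1]{CX} that derived
equivalences do not preserve this class. Their two algebras even have the same Cartan
matrix, and the construction uses a scalar which is not a root of unity. If equal
Cartan matrices are not required, then Theorem \ref{first} gives an example over every
field.

Let $A$ be the path algebra of the quiver $1\rightleftarrows2$ modulo the paths of
length $3$. This is a symmetric Nakayama algebra. Let $S$ be a simple $A$-module with
projective cover $P$. In Theorem \ref{first}, take $X:=\rad(P)$ and $Y=N:=S$. The top
of $X$ is the other simple module, so $\Hom_A(X,S)=0$. Thus
$\Lambda=\End_A(A\oplus S\oplus X)$ is generalized symmetric. On the other hand,
$\StHom_A(S,S)\ne0$ because $S$ is not projective. Hence the derived equivalent algebra
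$\Gamma$ has dominant dimension $1$, and is not generalized symmetric.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{APT} {\sc M. Auslander, M. I. Platzeck} and {\sc G. Todorov}, Homological
theory of idempotent ideals, \emph{Trans. Amer. Math. Soc.} \textbf{332} (1992),
667--692.

\bibitem{CX} {\sc H. X. Chen} and {\sc C. C. Xi}, Dominant dimensions, derived
equivalences and tilting modules, \emph{Israel J. Math.} \textbf{215} (2016), 349--395;
arXiv:1503.02385.

\bibitem{Chen} {\sc Y. P. Chen}, Derived equivalences between subrings, \emph{Comm.
Algebra} \textbf{42} (2014); arXiv:1204.1693.

\bibitem{CPS} {\sc E. Cline, B. Parshall} and {\sc L. Scott}, Derived categories and
Morita theory, \emph{J. Algebra} \textbf{104} (1986), 397--409.

\bibitem{EM} {\sc H. Enomoto} and {\sc R. Marczinzik}, On the homological conjectures
for Artin algebras, preprint (2026), arXiv:2609.19172.

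\bibitem{FHK} {\sc M. Fang, W. Hu} and {\sc S. Koenig}, Derived equivalences,
restriction to self-injective subalgebras and invariance of homological dimensions,
arXiv:1607.03513.

\bibitem{Happel} {\sc D. Happel}, \emph{Triangulated categories in the representation
theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser.
\textbf{119}, Cambridge University Press, 1988.

\bibitem{HX} {\sc W. Hu} and {\sc C. C. Xi}, $\mathcal D$-split sequences and derived
equivalences, \emph{Adv. Math.} \textbf{227} (2011), 292--318; arXiv:0810.4757.

\bibitem{Miyashita} {\sc Y. Miyashita}, Tilting modules of finite projective dimension,
\emph{Math. Z.} \textbf{193} (1986), 113--146.

\bibitem{Muller} {\sc B. J. M\"uller}, The classification of algebras by dominant
dimension, \emph{Canad. J. Math.} \textbf{20} (1968), 398--409.

\bibitem{OAI} {\sc OpenAI}, A counterexample to Tachikawa's second conjecture, preprint,
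September 23, 2026, available at github.com/openai/math.

\bibitem{Rickard} {\sc J. Rickard}, Morita theory for derived categories, \emph{J.
London Math. Soc.} \textbf{39} (1989), 436--456.

\bibitem{Tachikawa} {\sc H. Tachikawa}, \emph{Quasi-Frobenius rings and
generalizations}, Lecture Notes in Math. \textbf{351}, Springer, 1973.

\end{thebibliography}}

\end{document}
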